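\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{MainDef}{Definition}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\hR}{\widehat R}
\newcommand{\hS}{\widehat S}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\newcommand{\hT}{\widehat T}
\newcommand{\hP}{\widehat P}
\newcommand{\hy}{\widehat y}
\newcommand{\hf}{\widehat f}
\newcommand{\hc}{\widehat{\mathfrak c}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cI}{\mathcal I}
\newcommand{\IA}{\mathbb A}
\newcommand{\IQ}{\mathbb Q}
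\newcommand{\IR}{\mathbb R}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\DD}{\mathrm{(D)}}
\newcommand{\Pol}{\mathrm{(Pol)}}
\newcommand{\id}[1]{\langle #1\rangle}
\newcommand{\poly}[3]{\Delta(#1;#2;#3)}
\newcommand{\cpoly}[2]{\Delta(#1;#2)}

\begin{document}

\title[Characteristic polyhedra: the optimal hypotheses]{Characteristic polyhedra of singularities without completion: the optimal hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cossart and Schober showed that Hironaka's characteristic polyhedron is attained in a regular local G-ring if the ring is Henselian or if one of two conditions $(*)$, $\Pol$ holds. We replace these hypotheses by necessary and sufficient ones. Regularity of the formal fibres is needed only at points with trivial directrix. The resulting class of rings is strictly larger than that of G-rings, and it is exactly the class for which the Henselian theorem holds after adjoining variables. We also determine all tangent cones for which the Henselian hypothesis can be dropped. Under $\Pol$, no condition on the ring is needed in residue characteristic zero.
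\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(R,M,k)$ be a regular local ring with regular system of parameters $(u,y)=(u_1,\dots,u_e,y_1,\dots,y_r)$, and let $0\ne J\subset M$ be an ideal. Denote by $C_u(J)\subset\IA^r_k$ the tangent cone of $R/(J+\id u)$. The \emph{directrix} of a cone is the largest vector subspace whose translations preserve the cone. We call $(R,J,u)$ \emph{admissible} if $(u)$ is a regular $(R/J)$-sequence and $C_u(J)$ has trivial directrix. In the language of \cite{CS}, the second condition says that $(y)$ determines the directrix.

Hironaka \cite{H1} attaches to such a triple its characteristic polyhedron $\cpoly Ju$. It is the intersection of the polyhedra $\poly guz$ given by the $(u)$-standard bases $(g)$ of $J$ and the systems $(z)$ completing $(u)$ to a regular system of parameters. We say that it is \emph{attained in $R$} if there are such $(g)$ and $(z)$ in $R$, with $(g)$ vertex-normalized, for which
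\[
\poly guz=\cpoly Ju .
\]
Hironaka proved that it is attained in the completion $\hR$. For resolution of singularities one wants algebraic coordinates, and so one asks when it is attained in $R$.

Cossart and Piltant \cite{CP} settled the case $r=1$ for G-rings. Cossart and Schober \cite[Theorems A, B, C]{CS} treated arbitrary $r$ for G-rings in three situations: $R$ is Henselian (jointly with Piltant), or a condition $(*)$ holds, or a condition $\Pol$ holds. These are the results used in \cite{CPS} and \cite{Sch}, and all of them assume that $R$ is a G-ring. In this article we find the exact hypothesis on the ring and the exact hypothesis on the cone.

\smallskip

For a Noetherian local ring $O$, let $\dir(O)$ be the dimension of the directrix of its tangent cone. Recall that $R$ is a G-ring if and only if the fibres of $A\to A\otimes_R\hR$ are regular for every $R$-algebra $A$ of finite type.

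\begin{MainDef}[$\mathbf D$]
A Noetherian local ring $R$ \emph{satisfies} $\DD$ if the following holds for every $R$-algebra $A$ of finite type: the fibres of $A\to B:=A\otimes_R\hR$ are regular at all primes $Q\subset B$ with $\dir(B_Q)=0$.
\end{MainDef}

\begin{MainThm}\label{A}
Let $(R,M,k)$ be a regular local ring.
\begin{enumerate}
\item If $R$ is Henselian and satisfies $\DD$, then $\cpoly Ju$ is attained in $R$ for every admissible triple $(R,J,u)$.
\item $R$ satisfies $\DD$ if and only if, for every $T=R[t_1,\dots,t_n]_{\mathfrak n}$ with $\mathfrak n$ a prime over $M$, the polyhedra of all admissible triples over the Henselization $T^h$ are attained in $T^h$.
\item There is a Henselian regular local ring of dimension three which satisfies $\DD$ and is not a G-ring.
\end{enumerate}
\end{MainThm}

Part (2) is a converse of the same kind as Grothendieck's for resolution of singularities \cite[7.9.5]{EGA} and Rotthaus' for Artin approximation \cite{Ro2}. Those two lead back to the G-ring condition, and by (3) ours does not. Some extension of $R$ has to be allowed in (2), since in a discrete valuation ring there is nothing to attain. The ring in (3) has a cusp in a formal fibre. If the cusp is replaced by a node, the conclusion of (1) fails, although the ring is still a Nagata ring (section~\ref{sec:ex}).

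\begin{MainDef}
A closed point $\xi\in\mathbb P^{r-1}_k$ is a \emph{Hironaka point} of a cone $C\subset\IA^r_k$ if the ideal of $C$ is generated by forms whose multiplicity at $\xi$ equals their degree.
\end{MainDef}

\begin{MainThm}\label{B}
Let $C\subset\IA^r_k$ be a cone with trivial directrix over a field $k$.
\begin{enumerate}
\item If $C$ has no Hironaka point, then $\cpoly Ju$ is attained in $R$ for every admissible triple $(R,J,u)$ such that $C_u(J)=C$ and $R$ satisfies $\DD$.
\item If $C$ has a Hironaka point, then for every $e\ge1$ there is an admissible triple with $R=k[u_1,\dots,u_e,y]_{\id{u,y}}$ and $C_u(J)=C$ whose polyhedron is not attained in $R$.
\end{enumerate}
\end{MainThm}

Condition $(*)$ of \cite{CS} asks that the ridge of $C$ have dimension zero, or that $\operatorname{char}k=p$ and $\dim R/J\le 2p-2$. It excludes Hironaka points. Indeed, such a point gives a positive-dimensional Hironaka group scheme \cite{H3} inside the ridge which is not a vector space. Then $k$ is imperfect, and $\dim C\geq 2p-1$ by \cite{Mi}. On the other hand, the cone $Y_1^p+\lambda_2Y_2^p+\dots+\lambda_rY_r^p=0$, with $p$-independent $\lambda_j$, has no Hironaka point and violates $(*)$ for large $r$.

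As in \cite{CS}, but with no G-ring assumption, an admissible triple \emph{satisfies $\Pol$ over $S$} if $S$ is a regular local ring with parameters $(u)$, $R=S[y]_{\id{u,y}}$, and $J$ has a $(u)$-standard basis of polynomials $f_i\in S[y]$ such that $\deg_yf_i$ is the order of $f_i$ modulo $\id u$. We call a regular local ring $S$ \emph{analytically separable} if $\Frac\hS$ is separable over $\Frac S$. For $I\subset\{1,\dots,e\}$ we write $u_I=(u_i)_{i\in I}$.

\begin{MainThm}\label{C}
Let $S$ be a regular local ring with parameters $(u)$.
\begin{enumerate}
\item Suppose that all rings $S/\id{u_I}$ are analytically separable, which is automatic if $S\supset\IQ$. Then the polyhedron of every triple satisfying $\Pol$ over $S$ is attained with $z_j=y_j+\phi_j$, where $\phi_j\in\id u\subset S$.
\item If $S$ is not analytically separable, this conclusion fails over some discrete valuation ring essentially of finite type over $S$.
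\end{enumerate}
\end{MainThm}

So the conclusion holds over all regular local rings essentially of finite type over $S$ exactly when all of them are analytically separable.

For an individual triple we obtain a criterion in terms of Hilbert functions on $\Spec R$. Let $\cI$ be the set of those $I\subset\{1,\dots,e\}$ for which $\cpoly Ju$ does not meet the subspace $\{v_i=0,\ i\in I\}$.

\begin{MainThm}\label{Dthm}
Let $(R,J,u)$ be admissible. Suppose that $R\supset\IQ$, or that $R$ is a Nagata ring and $C_u(J)$ has no Hironaka point. Then $\cpoly Ju$ is attained in $R$ if and only if, for each $I\in\cI$, there is a prime $P\supset J+\id{u_I}$ of height $r+|I|$ such that $(R/(J+\id{u_I}))_P$ has the Hilbert function of $C_u(J)$.
\end{MainThm}

Section~\ref{sec:prelim} recalls the definitions and proves two lemmas on cones and Hilbert functions that take the place of excellence. Section~\ref{sec:nonempty} reduces the problem to empty polyhedra, which are treated in sections~\ref{sec:pol}--\ref{sec:hensel}. This plan follows \cite{CP} and \cite{CS}, but we do not use their theorems. The converses in Theorems~\ref{A} and~\ref{B} are proved in sections~\ref{sec:necD} and~\ref{sec:necC}. The non-excellent examples are in section~\ref{sec:ex}.

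\section{Hironaka's Characteristic Polyhedron}\label{sec:prelim}

\subsection{Cones and Hilbert functions}

Let $K$ be a field and $Y=(Y_1,\dots,Y_r)$. We use two facts due to Hironaka and Giraud (\cite{H3}, \cite[Ch.~I, \S5]{Gi}; see also \cite{BHM}).
\begin{itemize}
\item A graded subalgebra of $K[Y]$ that is stable under the Hasse derivatives is a polynomial ring on additive forms, and $K[Y]$ is free over it.
\item The \emph{ridge} of a cone, that is, the group scheme of translations preserving it, commutes with field extensions and is defined by additive forms. Its $K$-points form the directrix.
\end{itemize}
An additive form has degree $q$, a power of the characteristic exponent. Given a basis $(b_\mu)$ of $K$ over $K^q$, it can be written as
\begin{equation}\label{eq:add}
\Phi=\sum_\mu b_\mu\, l_\mu^{\,q},\qquad l_\mu\in K[Y]\text{ linear forms}.
\end{equation}

\begin{Lem}\label{vertex}
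Let $K'/K$ be a separable field extension.
\begin{enumerate}
\item For a cone $C$ over $K$, we have $\Dir(C_{K'})=\Dir(C)_{K'}$.
\item Let $W\subset\IA^r_K$ be a closed subscheme with $W_{K'}=a+C$, where $a\in K'^r$ and $C$ is a cone over $K'$ with trivial directrix. Then $a\in K^r$, and $a$ is the only $b\in K'^r$ for which $W_{K'}-b$ is a cone.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The $b_\mu$ remain linearly independent over $K'^q$. So the zeros of \eqref{eq:add} in $K'^r$ are the common zeros of the $l_\mu$. Apply this to the equations of the ridge.

(2) Homogenize the ideal of $W$ with a variable $Y_0$. Over $K'$ the result is generated by the $F(Y-aY_0)$, with $F$ a form in the ideal of $C$. Its directrix is the line through $(1,a)$. This line contains $(1,b)$, and it is defined over $K$ by (1).
\end{proof}

If $O\to O'$ is a flat local homomorphism whose closed fibre is regular of dimension $c$, and $\kappa\subset\kappa'$ are the residue fields, then $\gr O'\cong\gr O\otimes_\kappa\kappa'[W_1,\dots,W_c]$. Hence
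\begin{equation}\label{eq:dir}
\dir(O')\ge\dir(O)+c,\quad\text{with equality if $\kappa'/\kappa$ is separable.}
\end{equation}

In positive characteristic, triviality of the directrix is not an open condition in a flat family of cones. Part (2) of the next lemma is a substitute in codimension one. Part (1) is a case of Hironaka's semicontinuity of the directrix \cite{H2}, and comes out of the same proof.

\begin{Lem}\label{lattice}
Let $(S,\fm,k)$ be a regular local ring with fraction field $K$. Let $N\subset S[Y]$ be a homogeneous ideal such that $S[Y]/N$ is flat over $S$ and the closed fibre is a cone with trivial directrix.
\begin{enumerate}
\item The generic fibre has trivial directrix.
\item Let $\pi\in S$ be a prime element, $V=S_{\id\pi}$, and $\Theta$ an $r\times r$ matrix over $V$. If $NV[Y]$ is generated by forms $G_j(\Theta Y)$, with $G_j\in V[Y]$ homogeneous, then $\Theta$ is invertible over $V$.
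\end{enumerate}
\end{Lem}

\begin{proof}
We may assume $S\neq K$. Fix a monomial order, and call a monomial \emph{standard} if it is not a leading monomial of $\overline N\subset k[Y]$. The standard monomials form an $S$-basis of $S[Y]/N$. For each minimal non-standard monomial $Y^\delta$, let $F_\delta\in N$ be the form for which $F_\delta-Y^\delta$ is a combination of standard monomials. The reductions $\overline F_\delta$ generate $\overline N$. For every $v\in K^r$, the polynomial $F_\delta(Y+v)-Y^\delta$ is also a combination of standard monomials. We claim that
\begin{equation}\label{eq:claim}
F_\delta(Y+v)\in S[Y]\ \text{ for all }\delta\quad\Longrightarrow\quad v\in S^r .
\end{equation}

Suppose $v\notin S^r$ satisfies the hypothesis. Then so does every element of $v+S^r$. By Krull's intersection theorem, the $\fm$-adic order is bounded above on $v+S^r$. So we may assume that $v$ has maximal order $n$ in this set. Write $\gr S=k[U]$, and let $\overline v\in k(U)^r$ be the initial part of $v$, homogeneous of degree $n$. Taking initial parts of the coefficients of $F_\delta(Y+v)$, we see that all Hasse derivatives of the $\overline F_\delta$ take values in $k[U]$ at $\overline v$.

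The algebra generated by these derivatives is generated by additive forms \eqref{eq:add}. For each of them, $\sum b_\mu l_\mu(\overline v)^q\in k[U]$. The $b_\mu$ are a basis of $k[U]$ over $k^q[U]$ and are independent over $k^q(U)$. Hence $l_\mu(\overline v)^q\in k[U]$, and so $l_\mu(\overline v)\in k[U]$. The $\overline F_\delta$ are polynomials in the various $l_\mu$, and the directrix is trivial, so the $l_\mu$ span all linear forms. Thus $\overline v\in k[U]^r$. Subtracting a lift of $\overline v$ from $v$ increases the order. This contradiction proves \eqref{eq:claim}.

(1) Let $v$ lie in the directrix of the generic fibre and let $c\in K$. Then $F_\delta(Y+cv)-F_\delta(Y)$ is a combination of standard monomials lying in $NK[Y]$, so it vanishes. By \eqref{eq:claim}, $Kv\subset S^r$, whence $v=0$.

(2) Suppose $\Theta$ is not invertible. Then there is $v\in\pi^{-1}S^r\setminus S^r$ with $\Theta v\in V^r$. Let $N^v\subset K[Y]$ be the image of $NK[Y]$ under $Y\mapsto Y+v$. The span of the standard monomials is stable under translation, so they are independent modulo $N^v$. The polynomials $G_j(\Theta Y+\Theta v)$ lie in $N^v\cap V[Y]$, and their forms of top degree generate $NV[Y]$. By induction on the degree, $Y^\delta$ is congruent modulo $N^v$ to a $V$-linear combination of standard monomials. Therefore $F_\delta(Y+v)$ has coefficients in $V\cap S[1/\pi]=S$, contrary to \eqref{eq:claim}.
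\end{proof}

For a local ring $(O,\fm)$ let $H_O(n)=\dim\fm^n/\fm^{n+1}$, and let $H^{(c)}_O$ be the $c$-fold sum transform of $H_O$. We use the same notation for cones.

\begin{Lem}\label{hilbert}
Let $T\to T'$ be a local homomorphism of regular local rings of the same dimension, and let $J\subsetneq T$ be an ideal. Then $H^{(c)}_{T'/JT'}\ge H^{(c)}_{T/J}$ for some $c$. If the two Hilbert functions are equal, then $\ini(JT')\subset\gr T'$ is generated by the image of $\ini(J)\subset \gr T$.
\end{Lem}

\begin{proof}
We may assume $T'$ complete. By \cite[Theorem 1.1]{AFH}, there is a factorization $T\to T''\to T'$ in which the first map is flat and local with regular closed fibre, of dimension $c$ say, and the second is onto. The kernel of the second map is generated by regular parameters $x_1,\dots,x_c$. Put $O_i=T''/(JT''+\id{x_1,\dots,x_i})$. Then $H_{O_0}=H^{(c)}_{T/J}$, and $\ini(JT'')$ is generated by $\ini(J)$.

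For any local ring $(O,\fm)$ and $x\in\fm$, counting lengths gives Singh's formula \cite{Si}
\[
H^{(1)}_{O/xO}(n)=H_O(n)+\operatorname{length}\big((\fm^{n+1}:x)/\fm^n\big).
\]
Thus $H_{O_0}\le H^{(1)}_{O_1}\le\dots\le H^{(c)}_{O_c}$, which is the inequality. If the two ends agree, then $(\fm^{n+1}:x_i)=\fm^n$ in $O_{i-1}$ for all $i$ and $n$. So $\gr O_i$ is the quotient of $\gr O_{i-1}$ by the class of $x_i$ in degree one. The second assertion follows.
\end{proof}

\subsection{Polyhedra}

Let $(R,J,u)$ be admissible and $C=C_u(J)$. For $f\notin\id u$, let $\ini_0(f)\in k[Y]$ be the initial form of $f$ modulo $\id u$. A \emph{$(u)$-standard basis} is a system $f_1,\dots,f_m\in J$ such that the $\ini_0(f_i)$ minimally generate the ideal of $C$ and have degrees $\nu_1\le\dots\le\nu_m$. This agrees with the definition in \cite[\S1]{CS}, by the theorem on reference data recalled there and by Lemma~\ref{initial} below.

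Write $f_i$ as a finite sum of terms $c_{\alpha\beta}u^\alpha y^\beta$ with units $c_{\alpha\beta}$. Then $\poly fuy$ is the convex hull of the sets $\alpha/(\nu_i-|\beta|)+\IR^e_{\ge0}$, taken over all $i$ and all terms with $|\beta|<\nu_i$. For a vertex $v$, the polynomial $\ini_v(f_i)\in k[U,Y]$ is the sum of $\ini_0(f_i)$ and of the terms $\overline c_{\alpha\beta}U^\alpha Y^\beta$ that contribute $v$.

The basis is \emph{normalized at $v$} if, for each $i$, no $Y^\beta$ occurring in $\ini_v(f_i)$ is the lexicographic leading monomial of a form in $\id{\ini_0(f_1),\dots,\ini_0(f_{i-1})}$. It is \emph{vertex-normalized} if this holds at all vertices. The vertex $v$ is \emph{solvable} if it is integral and there is $\lambda\in k^r$ with $\ini_v(f_i)=\ini_0(f_i)(Y+\lambda U^v)$ for all $i$.

\begin{Thm}[{Hironaka \cite[(3.14), (3.15), (3.17), (4.5), (4.8)]{H1}}]\label{Hir}\
\begin{enumerate}
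\item There are $(\hy)$ and a vertex-normalized $(u)$-standard basis $(\hf)$ in $\hR$, with no solvable vertex, such that $\poly{\hf}u{\hy}=\cpoly{J\hR}u=\cpoly Ju$.
\item If $\poly fuz=\cpoly Ju$ with $(f)$ and $(z)$ in $R$, then finitely many normalization steps in $R$ give a vertex-normalized $(g)$ with $\poly guz=\cpoly Ju$.
\end{enumerate}
\end{Thm}

From now on, $L(v)=\sum a_iv_i$ denotes a linear form with $a_i\in\IQ_{\ge0}$, possibly zero. Its \emph{support} is $I=\{i\mid a_i>0\}$. A \emph{polyhedron} is an intersection of finitely many, and at least one, sets $\{v\in\IR^e_{\ge0}\mid L(v)\ge1\}$. Every $\poly fuy$ is of this kind. Giving $u^\alpha y^\beta$ the weight $L(\alpha)+|\beta|$ defines a filtration of $R$ with graded ring $S[U_I,Y]$, where $S=R/\id{u_I,y}$. We denote its initial forms by $\ini_L$.

\begin{Lem}\label{initial}
Suppose $L>1$ on $\poly fuy$. Then $F_i=\ini_L(f_i)$ is a form of degree $\nu_i$ in $S[Y]$, the $F_i$ generate $\ini_L(J)$, and $S[Y]/\id F$ is flat over $S$ with closed fibre $C$.
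\end{Lem}

\begin{proof}
The first assertion follows from the definitions, and $F_i$ reduces to $\ini_0(f_i)$. Let $Y^\beta$, $\beta\in E$, be a basis of the coordinate ring of $C$, and put $\mathcal E=\bigoplus_{\beta\in E}S[U_I]Y^\beta$. By Nakayama's lemma, $S[U_I,Y]=\id F+\mathcal E$. So both remaining assertions follow if $\ini_L(J)\cap\mathcal E=0$.

Suppose $g\in J$ and $0\ne\ini_L(g)\in\mathcal E$. Replacing $L$ by $L+\varepsilon\sum_{i\notin I}v_i$ with small $\varepsilon>0$, we may assume that all $a_i$ are positive. Successive approximation in $\hR$ gives $g=\sum h_if_i+\rho$, where $\rho=\sum_{\alpha}\sum_{\beta\in E}c_{\alpha\beta}u^\alpha y^\beta$, the coefficients are units or zero, and not all are zero. Take $\alpha$ occurring in $\rho$ with $|\alpha|$ minimal. Since $\rho\in J\hR$ and $(u)$ is quasi-regular on $\hR/J\hR$, we get $\sum_{\beta\in E}c_{\alpha\beta}y^\beta\in J\hR+\id u$. The initial form of this element modulo $\id u$ contradicts the choice of $E$.
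\end{proof}

Let $(z)$ be a second system completing $(u)$. Expand the images of the $z_j$ in $R/\id y$ as finite sums of monomials $u^\alpha$ with unit coefficients. Let $\ell_L(z,y)\le\infty$ be the least $L(\alpha)$ that occurs. Lifting the expansions, we get $z=ay+\psi$ with $a\in\mathrm{GL}_r(R)$ and $\psi_j\in\id u$.

\begin{Lem}\label{shift}
Suppose that $L\ge1$ on $\poly fuy$ and $0<\ell:=\ell_L(z,y)<1$. Then $(u,y)$ and $(u,z)$ define the same filtration for $L/\ell$, and the class $\Psi\in S[U_I]^r$ of $\psi$ in weight one is non-zero. In the coordinates $Z$ over $\Frac S[U_I]$, the ideal $\ini_{L/\ell}(J)$ defines the translate by $\Psi$ of a cone with trivial directrix.
\end{Lem}

\begin{proof}
The vector $\psi$ has weight one in both filtrations. So they agree, and $Z=\overline aY+\Psi$. Now apply Lemma~\ref{initial} to $L/\ell$, followed by Lemmas~\ref{lattice}(1) and~\ref{vertex}(1).
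\end{proof}

For a polyhedron $\Delta$, put $\fa_\Delta=\id{u^\alpha\mid\alpha\in\Delta}$.

\begin{Lem}\label{unique}
If a polyhedron $\Delta$ contains both $\poly fuy$ and $\poly guz$, then $\id y+\fa_\Delta=\id z+\fa_\Delta$.
\end{Lem}

\begin{proof}
By symmetry, suppose that some $z_j\notin\id y+\fa_\Delta$. Then there is $L$ with positive coefficients such that $L\ge1$ on $\Delta$ and $0<\ell=\ell_L(z,y)<1$. By Lemma~\ref{initial} for $(g)$ and $(z)$, the ideal $\ini_{L/\ell}(J)$ defines a cone in the coordinates $Z$. Lemmas~\ref{shift} and~\ref{vertex}(2) then give $\Psi=0$, a contradiction.
\end{proof}

Now let $\Delta=\cpoly Ju$, and let $(\hf),(\hy)$ be as in Theorem~\ref{Hir}. The ideal
\[
\hc:=\id{\hy}+\fa_\Delta\hR
\]
is independent of the choices, by Lemma~\ref{unique}. We call an ideal of $\hR$ \emph{extended} if it is generated by elements of $R$.

\begin{Lem}\label{extended}
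The polyhedron is attained in $R$ if and only if $\hc$ is extended. In that case, it is attained by every $(z)=(z_1,\dots,z_r)$ in $R$ with $\id z\hR+\fa_\Delta\hR=\hc$.
\end{Lem}

\begin{proof}
Necessity follows from Lemma~\ref{unique}. Suppose $\hc=\mathfrak c\hR$. Then $\mathfrak c+\id u=M$, so some $(z)$ in $\mathfrak c$ completes $(u)$. We have $z=a\hy+\psi$ with $\psi_j\in\fa_\Delta\hR$, and $a$ is necessarily invertible. Thus $\id z+\fa_\Delta=\mathfrak c$.

For any $(z)$ with this property, let $I_z(b)$ be generated by the $u^\alpha z^\beta$ with $|\beta|\ge b$, or with $|\beta|<b$ and $\alpha\in(b-|\beta|)\Delta$. By convexity, $I_z(b)I_z(b')\subset I_z(b+b')$, and the same holds for $\hy$. Hence $I_z(b)\hR=I_{\hy}(b)$. By flatness, $\hf_i\in(J\cap I_z(\nu_i))\hR$. Choose $g_i\in J\cap I_z(\nu_i)$ congruent to $\hf_i$ modulo $M^{\nu_i+1}\hR$. Then $(g)$ is a $(u)$-standard basis with $\poly guz\subset\Delta$, so equality holds. Conclude by Theorem~\ref{Hir}(2).
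\end{proof}

\section{Non-empty Characteristic Polyhedron}\label{sec:nonempty}

For $I\in\cI$, put $\hP_I=\id{\hy,u_I}=\hc+\id{u_I}\subset \hR$. The proof of the next theorem works one face at a time, as in \cite{CP}. The use of the directrix of a homogenization is taken from \cite[\S3.2]{CS}.

\begin{Thm}\label{reduction}
Let $(R,J,u)$ be admissible. If $\cpoly Ju$ is attained in $R$, then $\hP_I$ is extended for all $I\in\cI$. Conversely, suppose that for every $I\in\cI$ we have $\hP_I=P_I\hR$ with $R/P_I$ analytically separable. Then $\cpoly Ju$ is attained in $R$.
\end{Thm}

\begin{proof}
The first assertion follows from Lemma~\ref{extended}. For the converse, write $\Delta=\bigcap_L\{L\ge1\}$ with finitely many $L$, and put $\fa_L=\id{u^\alpha\mid L(\alpha)\ge1}$. The ideals $\id{\hy}+\fa_L\hR$ are monomial in $(u,\hy)$, and their intersection is $\hc$. By flatness it suffices to show that each of them is extended.

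Fix $L$. Its support $I$ lies in $\cI$. Choose $(z)$ in $P_I$ completing $(u)$. Then $P_I=\id{z,u_I}$ and $\ell:=\ell_L(z,\hy)>0$. If $\ell\ge1$, then $\id{\hy}+\fa_L\hR=(\id z+\fa_L)\hR$, and we are done.

Suppose $\ell<1$ and put $S=R/P_I$. The filtration of $R$ defined by $L/\ell$ and $(u,z)$ has graded ring $S[U_I,Z]$. By flatness,
\[
\ini_{L/\ell}(J\hR)=\ini_{L/\ell}(J)\otimes_S\hS .
\]
Apply Lemma~\ref{shift} in $\hR$, with $z=a\hy+\psi$. The extension $\Frac S[U_I]\subset\Frac\hS[U_I]$ is separable. So, by Lemma~\ref{vertex}(2), the entries of $\Psi$ lie in $\hS[U_I]\cap\Frac S[U_I]=S[U_I]$. Lift $\Psi$ to a vector $\psi_0$ of $R$-linear combinations of monomials $u^\alpha$ with $L(\alpha)=\ell$. Then $\psi-\psi_0$ has weight greater than one, and therefore
\[
\ell_L(z-\psi_0,\hy)>\ell .
\]
Since $L$ takes only finitely many values below $1$ on $\mathbb Z_{\ge0}^e$, we reach $\ell\ge1$ after finitely many steps.
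\end{proof}

For $I\in\cI$, reduction modulo $\id{u_I}$ gives an admissible triple with the same cone. Its polyhedron is empty, and its ideal $\hc$ is $\hP_I/\id{u_I}$. It therefore remains to decide whether $\hP:=\id{\hy}$ is extended when $\cpoly Ju=\varnothing$.

In that case, Lemma~\ref{initial} with $L=0$ shows that
\begin{equation}\label{eq:flat}
\gr_{\hP}(\hR/J\hR)=(\hR/\hP)[Y]/N\ \text{ is flat over $\hR/\hP$ with closed fibre $C$.}
\end{equation}
Put $\mathcal O=(\hR/J\hR)_{\hP}$. By \eqref{eq:flat}, Lemma~\ref{lattice}(1), and Lemma~\ref{initial} with $L=\sum v_i$, we have
\begin{equation}\label{eq:O}
H_{\mathcal O}=H_C,\qquad \dir(\mathcal O)=0,\qquad H_{R/J}=H_C^{(e)} .
\end{equation}

\section{Empty Characteristic Polyhedron I: Hypothesis $\Pol$}\label{sec:pol}

\begin{proof}[Proof of Theorem~\ref{C}(1)]
The map $\hS\to\hR/\id{\hy}$ is an isomorphism. Hence $\id{\hy}=\id{y+\widehat\phi}$ with $\widehat\phi_j\in\id u\hS$. Only the ideal $\id{\hy}$ matters, so we write $\hy=y+\widehat\phi$.

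Suppose first that the polyhedron is empty, and regard $N$ of \eqref{eq:flat} as an ideal of $\hS[\hy]$. Decompose the polynomial $f_i$ into forms in $\hy$. The form $F_i$ of top degree $\nu_i$ reduces to $\ini_0(f_i)$. We show by induction that
\[
F_i\in N\quad\text{and}\quad\id{f_1,\dots,f_i}=\id{F_1,\dots,F_i}\ \text{ in }\hS[\hy].
\]
By flatness and Nakayama's lemma, $F_1,\dots,F_{i-1}$ generate $N$ in degrees less than $\nu_i$. The lowest form of $f_i$ lies in $N$. If its degree is less than $\nu_i$, it thus lies in $\id{F_1,\dots,F_{i-1}}\subset J\hR$. We subtract it and repeat until only $F_i$ is left. This completes the induction.

It follows that $\id f\hS[y]=N$. So over $\Frac\hS$ the $f_i$ define the translate by $-\widehat\phi$ of a cone with trivial directrix. By Lemma~\ref{vertex}(2), $\widehat\phi_j\in\hS\cap\Frac S=S$.

In general, apply this modulo $\id{u_I}$ for each $I\in\cI$. We get $\hP_I=\id{y+\phi_I,u_I}\hR$ with $\phi_I\in S^r$, and $R/P_I=S/\id{u_I}$. In the proof of Theorem~\ref{reduction} we can therefore start from $z=y+\phi_I$ and choose every lift $\psi_0$ in $S^r$. For each $L$ this gives $\phi_L\in S^r$ congruent to $\widehat\phi$ modulo $\fa_L\hS$. The family $(\phi_L)$ lies in the image of $S^r\to\bigoplus_L(S/\fa_L)^r$, because it does so after completion. Thus some $\phi\in S^r$ is congruent to $\widehat\phi$ modulo $\fa_\Delta\hS$. Apply Lemma~\ref{extended} to $z=y+\phi$.
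\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(2)]
The field $K=\Frac S$ has characteristic $p>0$. Let $V_0$ be the ring of the order valuation of $S$, with uniformizer $t$ and residue field $\kappa$. It is essentially of finite type over $S$. The field $\widehat K=\Frac\widehat V_0$ contains $\hS$, so it is inseparable over $K$. Hence there are $a_0,\dots,a_r\in K$, linearly independent over $K^p$, such that $a_1,\dots,a_r$ are independent over $\widehat K^p$ and $a_0\in\sum_{j\ge1}\widehat K^pa_j$.

The latter space has finite dimension over the complete discretely valued field $\widehat K^p$, so it has an orthogonal basis. By density, this basis can be chosen in $\sum_{j\ge1}K^pa_j$. So we may assume that $a_j=c_jt^{n_j}$ for $j\ge1$, where $c_j\in V_0^\times$ and, for a variable $w$, the elements $\overline c_jw^{n_j}$ are independent over $\kappa(w)^p$. Write $a_0=\sum a_j\gamma_j^p$ with $\gamma_j\in\widehat K$.

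The ring $V=(V_0[w,s]/\id{t-ws^p})_{\id s}$ is a discrete valuation ring with residue field $\kappa(w)$ and fraction field $K(s)$. For large $n$, put
\[
f=\sum_{j=1}^rc_jw^{n_j}y_j^p+s^{pn}a_0=\sum_{j=1}^rc_jw^{n_j}\big(y_j+s^{n+n_j}\gamma_j\big)^p\in V[y].
\]
Its cone has trivial directrix, $\Pol$ holds, and $\cpoly{\id f}s=\varnothing$. If $y+\phi$ attained the polyhedron, with $\phi\in V^r$, then $f(-\phi)=0$. This would make $a_0,\dots,a_r$ dependent over $K(s)^p$, which is impossible since $K(s)/K$ is separable.
\end{proof}

\section{Empty Characteristic Polyhedron II: No Hironaka Points}\label{sec:good}

We begin with the formal properties of $\DD$. By \eqref{eq:dir}, a fibre that is regular at a prime $Q$ with $\dir(B_Q)=0$ has dimension zero there. So the conclusion in $\DD$ is equivalent to $(Q\cap A)B_Q=QB_Q$. By localization, it extends to algebras $A$ essentially of finite type. A \emph{local algebra} over $R$ will mean a local ring essentially of finite type over $R$ whose structure map is local.

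\begin{Lem}\label{Dprop}
Suppose $R$ satisfies $\DD$.
\begin{enumerate}
\item Every local algebra over $R$ satisfies $\DD$, and so does $R^h$.
\item If $P\subset R$ is prime and $Q$ is a minimal prime of $P\hR$, then $(\hR/P\hR)_Q$ is a field, separable over $\kappa(P)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $R_1$ be a local algebra. Since $\hR$ is excellent, $R_1\otimes_R\hR\to\widehat R_1$ is regular. Hence so is $A\otimes_R\hR\to A\otimes_{R_1}\widehat R_1$, for $A$ of finite type over $R_1$. Let $Q_1$ be a prime of the target with trivial directrix, lying over $Q$. By \eqref{eq:dir}, the directrix at $Q$ is trivial, and $Q$ generates $Q_1$ locally. By $\DD$, so does $Q\cap A$.

An algebra of finite type over $R^h$ has the form $A=A_1\otimes_{R_1}R^h$, where $R_1$ is a local \'etale neighbourhood with completion $\hR$. Then $A\otimes_{R^h}\hR=A_1\otimes_{R_1}\hR$. A prime with trivial directrix is locally generated by elements of $A_1$, hence by elements of $A$.

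(2) Let $K'/\kappa(P)$ be finite, and let $A$ be a finite $R/P$-algebra which is a domain with fraction field $K'$. The local factors of $(\hR/P\hR)_Q\otimes_{\kappa(P)}K'$ are Artinian local rings of $A\otimes_R\hR$ at primes over $0$. They have trivial directrix, so they are fields by $\DD$.
\end{proof}

The formal fibres of any regular local ring $R$ are Cohen--Macaulay, since $\hR$ is. In particular, $P\hR$ has no embedded primes when $P\subset R$ is prime.

Now let $\cpoly Ju=\varnothing$. If $R$ satisfies $\DD$, then \eqref{eq:O} and the condition for $A=R/J$ give
\begin{equation}\label{eq:branch}
P\hR_{\hP}=\hP\hR_{\hP}\qquad\text{for }P:=\hP\cap R .
\end{equation}

We need the following results of Bennett, Hironaka and Singh (\cite{Be}, \cite{Si}; see \cite[Chapters 2 and 3]{CJS}). The last sentence is \cite[Theorem IV]{H2}.

\begin{Thm}\label{BHS}\
\begin{enumerate}
\item If $O$ is an excellent local ring and $\fp\subset O$ is prime, then $H_{O_\fp}^{(\dim O/\fp)}\le H_O$.
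\item Let $X'\to X$ be a permissible blowing up of a closed subscheme of an excellent regular scheme. Let $x$ be a point of the center, $C$ the fibre of the normal cone at $x$, and $x'$ a closed point of the fibre $\mathbb P(C)\subset X'$. Then $H_{\mathcal O_{X',x'}}\le H_{\mathcal O_{X,x}}$. If equality holds, $x'$ is a Hironaka point of $C$.
\end{enumerate}
\end{Thm}

\begin{Prop}\label{good}
Let $R$ be any regular local ring, and let $(R,J,u)$ be admissible with empty polyhedron. Suppose that $C=C_u(J)$ has no Hironaka point. Then $\hP$ is extended if and only if there is a prime $P\supset J$ of height $r$ with $H_{(R/J)_P}=H_C$.
\end{Prop}

\begin{proof}
If $\hP=P\hR$, then $P$ has these properties by \eqref{eq:O}. Conversely, let $P$ be such a prime, and let $Q$ be a minimal prime of $P\hR$. It has height $r$. Put $O=(\hR/J\hR)_Q$. Lemma~\ref{hilbert} gives $H_O^{(c)}\ge H_C^{(c)}$ for some $c$. Theorem~\ref{BHS}(1) and \eqref{eq:O} give $H_O^{(e)}\le H_C^{(e)}$. Comparing the $(c+e)$-fold sums, we obtain $H_O=H_C$.

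Suppose $Q\ne\hP$, and let $X'$ be the blowing up of $\Spec\hR/J\hR$ along $\hP$. The strict transform of $V(Q)$ is non-empty. It has a closed point $x'\in\mathbb P(C)$, at which its dimension is $e$. In particular $\dim C>0$, and the blowing up is permissible by \eqref{eq:flat}. By Theorem~\ref{BHS}(1),
\[
H_{\mathcal O_{X',x'}}\ge H_O^{(e)}=H_{R/J}.
\]
By Theorem~\ref{BHS}(2), $x'$ is a Hironaka point of $C$, a contradiction.

So $\hP$ is the only associated prime of $P\hR$. By Lemma~\ref{hilbert}, the ideal of the tangent cone of $\mathcal O$ is generated by polynomials in the linear forms coming from $P$. Since $\dir(\mathcal O)=0$, these span all linear forms. Thus $P\hR_{\hP}=\hP\hR_{\hP}$, and hence $P\hR=\hP$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{B}(1) and~\ref{Dthm}]
Suppose $R$ satisfies $\DD$ and the polyhedron is empty. By \eqref{eq:branch} and \eqref{eq:O}, $P=\hP\cap R$ has height $r$ and $H_{(R/J)_P}=H_C$. So $\hP$ is extended by Proposition~\ref{good}. In general, apply this to each $R/\id{u_I}$ with $I\in\cI$. The rings $R/P_I$ are analytically separable by Lemma~\ref{Dprop}(2), and Theorem~\ref{reduction} gives Theorem~\ref{B}(1).

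In Theorem~\ref{Dthm}, there is no Hironaka point in either case. All regular quotients of $R$ are analytically separable; for Nagata rings this follows from \cite[7.6.4]{EGA}. So the assertion is the combination of Theorem~\ref{reduction} and Proposition~\ref{good}.
\end{proof}

\section{Empty Characteristic Polyhedron III: Henselian Rings}\label{sec:hensel}

By \eqref{eq:branch}, $\hP$ is a formal branch of $P$. As in Piltant's argument in \cite[\S5]{CS}, we must exclude other branches. Without excellence, a Henselian local domain may have several formal branches, which meet inside the generic formal fibre. The next lemma rules this out along $\hP$.

\begin{Lem}\label{meet}
Assume that the polyhedron is empty and that \eqref{eq:branch} holds. Let $\fq\supset\hP$ be a prime of $\hR$ such that $\fq/\hP$ has height one and $\fq\cap R=P$. Then $P\hR_\fq=\hP\hR_\fq$.
\end{Lem}

\begin{proof}
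Put $S=\hR/\hP$ and $V=S_\fq$. Since $S$ is factorial, $\fq=\id{\hy,\pi}$ for some $\pi$. Let $\varphi_1,\dots,\varphi_r$ be regular parameters of $T=R_P$, and write $\varphi\equiv\Theta\hy$ modulo $\hP^2\hR_\fq$, with $\Theta$ a matrix over $V$. Let $G_j\in\kappa(P)[Y]$ be forms generating $\ini(JT)$ in the coordinates given by $\varphi$. We have $\kappa(P)\subset V$, and the $G_j(\Theta Y)$ lie in $NV[Y]$, with $N$ as in \eqref{eq:flat}.

The ring $T'=\hR_\fq/\id\pi$ is regular with parameters $(\hy)$. By \eqref{eq:flat}, $\pi$ is a non-zero-divisor on $V[Y]/NV[Y]$. So $\ini(JT')$ is the reduction of $NV[Y]$ modulo $\pi$. Therefore
\[
H_{T'/JT'}=H_C=H_{\mathcal O}=H_{T/JT}.
\]
By Lemma~\ref{hilbert}, the $G_j(\Theta Y)$ generate $NV[Y]$ modulo $\pi$. By flatness and Nakayama's lemma, they generate $NV[Y]$. So $\Theta$ is invertible by Lemma~\ref{lattice}(2), and the $\varphi_j$ generate $\hP\hR_\fq$.
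\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(1)]
By Theorem~\ref{reduction} and Lemma~\ref{Dprop}, we may assume that the polyhedron is empty, and we must show $P\hR=\hP$. Put $A=R/P$. The ring $\hA$ has no embedded primes, so it is reduced by Lemma~\ref{Dprop}(2). By \eqref{eq:branch}, $\hP$ gives one of its minimal primes. It remains to show that there is no other.

As $\hA$ is reduced, the normalization $B$ of $A$ is finite. It is local because $A$ is Henselian. The rings $A$ and $B$ have the same generic formal fibre, so the minimal primes of $\hA$ and $\hB$ correspond. The ring $B$ is normal and has Cohen--Macaulay formal fibres, so $\hB$ satisfies Serre's condition $(S_2)$. Hence $\Spec\hB$ is connected in codimension one \cite{Ha}.

If $\hB$ had several minimal primes, there would thus be a prime $\mathfrak r$ of height one containing the one that corresponds to $\hP$ and at least one other. Let $\fp=\mathfrak r\cap B$. If $\fp\ne0$, then $B_\fp$ is a discrete valuation ring and $\mathfrak r$ is minimal over $\fp\hB$. By Lemma~\ref{Dprop}, $\hB_{\mathfrak r}$ is then a discrete valuation ring. If $\fp=0$, then $\hB_{\mathfrak r}=(\hR/P\hR)_\fq$ for a prime $\fq$ as in Lemma~\ref{meet}, and this is again a discrete valuation ring. In both cases $\mathfrak r$ contains only one minimal prime, a contradiction.
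\end{proof}

\section{Necessity I: The Ring}\label{sec:necD}

We prove Theorem~\ref{A}(2). If $R$ satisfies $\DD$, then so does $T^h$ by Lemma~\ref{Dprop}, and part (1) applies. So assume that $R$ does not satisfy $\DD$. We shall turn a point where $\DD$ fails into the ideal $\hc$ of an empty polyhedron with $e=1$.

Call a pair $(A,Q)$ \emph{defective} if $A$ is a local algebra over $R$, $Q\subset\hA$ is a prime with $\dir(\hA_Q)=0$, and the formal fibre of $A$ through $Q$ is singular at $Q$. Such a $Q$ is not maximal.

\begin{Lem}\label{transfer}
Let $(A,Q)$ be defective, and let $A'$ be a local algebra over $A$. Let $Q'$ be a minimal prime of $Q\widehat{A'}$ such that $A\to A'$ is smooth at $P'=Q'\cap A'$. Then $(A',Q')$ is defective, and the tangent cone at $Q'$ is obtained from that at $Q$ by a field extension.
\end{Lem}

\begin{proof}
The map $A'\otimes_A\hA\to\widehat{A'}$ is regular. So $Q'$ lies over $Q$, and $O=\hA_Q\to O'=\widehat{A'}_{Q'}$ is regular. Its closed fibre has dimension zero, hence is a separable field extension. This gives the statement on the cones, and $\dir(O')=0$ by \eqref{eq:dir}. Let $P=Q\cap A$. If $O'/P'O'$ were regular, then so would be $O'/PO'$, because $A'_{P'}/PA'_{P'}$ is regular. By flat descent, $O/PO$ would be regular, which it is not.
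\end{proof}

\noindent\emph{Step 1: there is a defective pair with $\hA/Q$ a discrete valuation ring.}

Suppose $\DD$ fails for $A_0$ and $Q_0\subset A_0\otimes_R\hR$. Embed $\Spec A_0$ as an open subset of a projective $R$-scheme $X$. The closure of $Q_0$ in $X_{\hR}$ contains a point $x$ of the closed fibre, which is also a point of $X$. Let $A=\mathcal O_{X,x}$. Then $\hA$ is the completion of the excellent ring $\mathcal O_{X_{\hR},x}$. If $Q$ is a minimal prime of $Q_0\hA$, the proof of Lemma~\ref{transfer} shows that $(A,Q)$ is defective.

Now blow up the closed point of $\Spec A$. After base change to $\hA$, let $D'$ be the strict transform of $V(Q)$, and let $x'$ be a generic point of its exceptional divisor. Let $A'$ be the local ring at $x'$ of the blowing up of $\Spec A$. Let $Q'$ be a minimal prime of the ideal of $D'$ in $\widehat{A'}$. By Lemma~\ref{transfer}, $(A',Q')$ is defective, and $\dim\widehat{A'}/Q'=1$.

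If $\hA/Q$ already has dimension one, this operation replaces it by its blowing up, which is again a complete local domain. Since the normalization of $\hA/Q$ is finite, we reach a discrete valuation ring after finitely many steps.

\medskip

\noindent\emph{A substitution.}
Let $(A,Q)$ be as in Step 1. Write $A=T/J$ with $(T,\fm,\kappa)$ a regular local algebra over $R$, and regard $Q$ as an ideal of $\hT$. Choose regular parameters $(t,x_1,\dots,x_n)$ of $\hT$ with $t\in T$ and $Q=\id x$. Put $V=\hT/Q$, and let $N\subset V[X]=\gr_Q\hT$ be the initial ideal of $J\hT$.

Given positive integers $b,a_1,\dots,a_n$, choose $x_j^0\in T$ with $x_j-x_j^0\in\fm^{a_j+1}\hT$, and set
\[
T'=\Big(T[w,s,x^1_1,\dots,x^1_n]\big/\id{t-ws^b,\ x_j^0-s^{a_j}x_j^1}\Big)_{\id{s,x^1}} .
\]
This is a regular local ring with parameters $(s,x^1)$ and residue field $\kappa(w)$. The ring $T'[1/s]$ is a localization of $T[s]$. Since $\fm T'\subset\id s$, in $\widehat{T'}$ we have
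\begin{equation}\label{eq:subst}
t=ws^b,\qquad x_j=s^{a_j}x_j',\qquad\text{with } x'_j\equiv x_j^1 \bmod s .
\end{equation}
Put $J'=JT'[1/s]\cap T'$, $A'=T'/J'$ and $Q'=\id{x'}$. By Lemma~\ref{transfer}, $(A',Q')$ is defective. Moreover, $V'=\widehat{T'}/Q'$ is a discrete valuation ring. We write $N'\subset V'[X']$ for the new initial ideal.

\medskip

\noindent\emph{Step 2: we may assume that $V[X]/N$ is flat over $V$.}

This is the familiar way of making a curve permissible; compare \cite{Be}. Let $N_0$ be the $t$-saturation of $N$, and choose $c$ with $t^cN_0\subset N$. Apply the substitution with $b=1$ and all $a_j=c+1$. Let $F\in N_0$ be a form of degree $\nu$, and lift its coefficients to $\hT$. There is $f\in J\hT$ with $f\equiv t^cF(x)$ modulo $Q^{\nu+1}$. Then $t^{-c}s^{-(c+1)\nu}f$ lies in $J'\widehat{T'}$ and is congruent to $F(x')$ modulo $Q'^{\nu+1}$. So $N'$ contains the ideal generated by these $F(X')$. That ideal has flat quotient and the same generic fibre as $N'$, hence equals $N'$.

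\medskip

By normal flatness \cite[Theorem 3.2]{CJS}, the tangent cone of $A$ is now the product of the $t$-axis with the closed fibre of $\Spec V[X]/N$. Let $d=\dir(A)-1$ be the dimension of the directrix of this closed fibre.

\medskip

\noindent\emph{Step 3: if $d>0$, there is a substitution that preserves flatness and lowers $d$.}

After a linear change, $(x)=(z_1,\dots,z_d,y_1,\dots,y_r)$ and the closed fibre is defined by forms in $Y$. Put $(u)=(t,z)$, with coordinates $v_0,\dots,v_d$ on $\IR^{d+1}$. The initial forms of the $u_i$ are a regular sequence on $\gr A$, so $(\hT,J\hT,u)$ is admissible.

Lifting minimal generators in $\kappa[Y]$ of the ideal of the closed fibre gives a $(u)$-standard basis with $f_i\in Q^{\nu_i}$ and $\ini_\fm(f_i)\in\kappa[Y]$. Its polyhedron, and hence also $\Delta=\cpoly{J\hT}u$, is contained in both
\[
\Delta_1=\{v_1+\dots+v_d\ge1\}\quad\text{and}\quad\{v_0+v_1+\dots+v_d>1\}.
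\]
Replace $(f)$ and $(y)$ by systems as in Theorem~\ref{Hir}(1). By Lemma~\ref{unique} for $\Delta_1$, we still have $Q=\id{z,y}$, and then $f_i\in Q^{\nu_i}$. By Lemma~\ref{initial}, the forms $F_i:=\ini_0(f_i)=\ini_\fm(f_i)$ generate $\ini_\fm(J)$. By flatness and Nakayama's lemma, the $\ini_Q(f_i)$ generate $N$.

The polyhedron $\Delta$ meets the hyperplane $v_1+\dots+v_d=1$. Otherwise all $\ini_Q(f_i)$ would lie in $V[Y]$, giving $\dir(\hA_Q)\ge d$. So $\Delta$ has a vertex $v$ on this hyperplane. Choose positive integers $b,a_1,\dots,a_d,a$ such that the linear form with coefficients $(b,a_1,\dots,a_d)$ has minimum $a$ on $\Delta$, taken only at $v$. Apply the substitution with weight $b$ for $t$, weights $a_l$ for $z_l$, and weight $a$ for every $y_j$.

By \eqref{eq:subst}, $f_i'=s^{-a\nu_i}f_i$ lies in $J'\widehat{T'}\cap Q'^{\nu_i}$. The reduction of $\ini_{Q'}(f_i')$ modulo $s$ is
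\[
G_i:=\ini_v(f_i)(w,Z,Y)\in\kappa(w)[Z,Y],
\]
where we omit primes on the variables. The part of $G_i$ of top degree in $Y$ is $F_i$. So the Hilbert function of $\kappa(w)[Z,Y]/\id G$ is at most that of $\kappa[Z,Y]/\id F$. The latter gives the ranks of the graded pieces of $V[X]/N$, hence also those of $V'[X']/N'$. Thus, in each degree, the quotient of $V'[X']$ by the $\ini_{Q'}(f_i')$ maps onto a module whose rank is at least its own number of generators. It follows that the $\ini_{Q'}(f_i')$ generate $N'$, and that $V'[X']/N'$ is flat with closed fibre $V(G)$.

We show $\dim\Dir V(G)<d$. This directrix meets $\{Z=0\}$ trivially, because $G_i(0,Y)=F_i(Y)$. If its dimension were at least $d$, it would therefore be a graph $Y+\Phi=0$, with $\Phi$ linear in $Z$ over $\kappa(w)$. Then $\id G=\id{F(Y+\Phi)}$. Write $U=(w,Z)$, and work in $\kappa(U)[Y]$.

The difference $G_i-F_i(Y+\Phi)$ lies in this ideal and has degree less than $\nu_i$. So its form of top degree lies in $\id{F_1,\dots,F_{i-1}}$. By normalization, neither $G_i$ nor $F_i(Y+\Phi)$ involves a leading monomial of $\id{F_1,\dots,F_{i-1}}$. Hence $G_i=F_i(Y+\Phi)$ for all $i$. As $v$ is a vertex, $\Phi\ne0$.

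Choose an integer $h>0$ with $hv$ integral, and let $\tau=(\tau_0,\dots,\tau_d)$ be indeterminates. By the definition of $\ini_v$,
\[
G_i(\tau_0^hU_0,\dots,\tau_d^hU_d,\tau^{hv}Y)=\tau^{h\nu_iv}G_i(U,Y).
\]
The uniqueness in Lemma~\ref{vertex}(2), over $\kappa(U,\tau)$, gives $\Phi(\tau_0^hU_0,\dots,\tau_d^hU_d)=\tau^{hv}\Phi(U)$. So $v$ is integral and $\Phi=\lambda U^v$ with $\lambda\in\kappa^r$. This means that $v$ is solvable, contrary to the choice of $(f)$ and $(y)$.

\medskip

\noindent\emph{Step 4: conclusion.}

After finitely many repetitions we have $d=0$. This condition and flatness depend only on $(A,Q)$, so we may present $A=T/J$ with $T=R[t_1,\dots,t_n]_{\mathfrak n}$. The ideal $J$ is non-zero, since otherwise $\hA_Q$ would be regular with trivial directrix, hence a field.

As at the beginning of Step 3, $(T^h,JT^h,(t))$ is admissible, and $J\hT$ has a $(t)$-standard basis with $f_i\in Q^{\nu_i}$. So the polyhedron is empty and $\hc=Q$. If it were attained in $T^h$, then $Q=\fp\hT$ for a prime $\fp\subset T^h$, by Lemma~\ref{extended}. Since $\fp$ is locally generated by $\fp\cap T$, the local ring of the formal fibre at $Q$ would be a field. But $(A,Q)$ is defective. This proves Theorem~\ref{A}(2). \qed

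\begin{Rk}
If $\operatorname{char}k=0$, there are no Hironaka points. By Theorem~\ref{B}(1) and the proof above, Theorem~\ref{A}(2) then also holds with $T$ in place of $T^h$.
\end{Rk}

\section{Necessity II: The Cone}\label{sec:necC}

To prove Theorem~\ref{B}(2), we join two curves in the Hilbert--Samuel stratum of $\IA^1\times C$ into one irreducible curve. The tool is a finite determinacy argument of the usual kind (compare \cite{CuS}). The automorphism has to be allowed to move the coefficient field, because the curves need not be geometrically reduced.

\begin{Lem}\label{curve}
Let $k$ be an infinite field of characteristic $p>0$, and let $R=k[x_1,\dots,x_n]_{\id x}$ with $n\ge2$. Let $\fb\subset R$ be a radical ideal with $\dim R/\fb=1$. There are a prime $P\subset R$ and an automorphism $\theta$ of $\hR$, inducing the identity on $\gr_M\hR$, such that $\theta(\fb\hR)=P\hR$.
\end{Lem}

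\begin{proof}
We use Bertini's theorems for a linear system defining an immersion \cite[6.3, 6.11]{Jo}. On a smooth variety, the general member is smooth. On a geometrically irreducible variety of dimension at least two, the general member is geometrically irreducible. Every ideal of $k[x]$ contains a finite-dimensional system that generates it and defines an immersion off its zero set: take the span of a set of generators and of their products with the $x_i$.

Let $\Gamma_0\subset\IA^n_k$ be the reduced curve given by $\fb$. Take general members $h=(h_1,\dots,h_{n-1})$ of such a system for its ideal. They generate this ideal at the generic points of $\Gamma_0$, and $V(h)\setminus\Gamma_0$ is a smooth curve or empty. So $V(h)$ is a reduced complete intersection curve. Write $V(h)=\Gamma_0\cup\Gamma_1$, where $\Gamma_1$ is the union of the other components.

\smallskip

\emph{Claim. For each $c\ge2$ there is $m$ such that, if $\widetilde h\equiv h$ modulo $M^m$, then some automorphism $\theta\equiv\mathrm{id}$ modulo $M^c$ maps $\id h\hR$ onto $\id{\widetilde h}\hR$.}

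The module $\Omega_{k[x]/\mathbb F_p}$ is free on the $dx_i$ and the differentials of a $p$-basis of $k$. At the generic points of $V(h)$ the $h_i$ are regular parameters, so the $dh_i$ are independent there. Hence there are finitely many members $\lambda_j$ of the $p$-basis such that the Jacobian matrix of $h$ with respect to $(x,\lambda)$ has rank $n-1$ at these points. Let $\tau\colon k\to k[[\Lambda]]$ be the lift of the identity that sends $\lambda_j$ to $\lambda_j+\Lambda_j$ and fixes the rest of the $p$-basis \cite[\S26]{Ma}. Consider the system
\[
\mathcal G(X,\Lambda,\Xi):=(1+\Xi)\,h^\tau(x+X)-\widetilde h=0
\]
over $\hR$, where $\Xi$ is a square matrix of unknowns and $\tau$ acts on the coefficients of $h$.

The constant term of $\mathcal G$ is $h-\widetilde h$. Its linear part $\mathcal G_1$ does not depend on $\widetilde h$. The cokernel of $\mathcal G_1$ is that of the Jacobian matrix over $\hR/\id h$, so it is killed by some $M^a$. Take $m\ge2a+c$ and $\eta_0=0$. Suppose $\eta_i$ has entries in $M^{m-a}$ and $\mathcal G(\eta_i)\equiv0$ modulo $M^{m+i}$. Solve $\mathcal G_1\delta=-\mathcal G(\eta_i)$ with $\delta\equiv0$ modulo $M^{m+i-a}$. Then $\eta_{i+1}=\eta_i+\delta$ satisfies $\mathcal G(\eta_{i+1})\equiv0$ modulo $M^{2m-2a+i}\subset M^{m+i+1}$.

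The limit is a solution with entries in $M^c$. Define $\theta$ by $x\mapsto x+X$, and on $k$ by $\tau$ evaluated at $\Lambda$. Then $\theta(h)=(1+\Xi)^{-1}\widetilde h$, which proves the claim.

\smallskip

Let $Q_i$ be the minimal primes of $\id h\hR$. Choose $c\geq 2$ so that the ideals $Q_i+M^c\hR$ are distinct, and take $m$ as in the claim. Let $W$ be a linear system as above for the ideal $\id x^mI_{\Gamma_1}$. Apply Bertini's theorem successively to the systems $kh_i+W$. We find $\widetilde h_i\in h_i+W$ such that $V(\widetilde h)\setminus(\Gamma_1\cup\{0\})$ is an irreducible curve. Let $\Gamma$ be its closure.

The minimal primes of $\id{\widetilde h}\hR$ are the $\theta(Q_i)$. Every formal branch $Q_j$ of $\Gamma_1$ is one of them, and the choice of $c$ forces $Q_j=\theta(Q_j)$. The remaining ones are the images of the branches of $\Gamma_0$, and they are exactly the branches of $\Gamma$. Let $P\subset R$ be the prime of $\Gamma$. The radical ideals $P\hR$ and $\theta(\fb\hR)$ have the same minimal primes, so they are equal.
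\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
Let $\xi$ be a Hironaka point of $C$. The forms whose multiplicity at $\xi$ equals their degree span a graded subalgebra of $k[Y]$ that is stable under Hasse derivatives. So it is $k[\Phi_1,\dots,\Phi_s]$, with additive forms $\Phi_i$ of degrees $q_i$. The ideal of $C$ is minimally generated by forms $G_j(\Phi)$ of degrees $\nu_1\le\nu_2\le\cdots$, with $G_j$ weighted homogeneous. If $k$ were perfect, the $\Phi_i$ would be powers of linear forms vanishing at $\xi$, and the directrix would be non-trivial. So $k$ is infinite of characteristic $p>0$.

First let $e=1$ and $R=k[u,y]_{\id{u,y}}$. Let $\fq\subset k[y]$ be the homogeneous prime of $\xi$. Apply Lemma~\ref{curve} to $\fb=\id y\cap\id{u,\fq}$, and put $\hy=\theta(y)$. Then $\id{\hy}$ is one of at least two minimal primes of $P\hR$. It contracts to $P$, so it is not extended.

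The element $\Phi_i(y)$ lies in the symbolic power $\fb^{(q_i)}$. Since $R$ is excellent, symbolic powers of radical ideals commute with completion. So $\theta(\Phi_i(y))\in P^{(q_i)}\hR$. Choose $\varphi_i\in P^{(q_i)}$ congruent to it modulo $M^{q_i+1}\hR$. Then
\[
\ini_M(\varphi_i)=\Phi_i\qquad\text{and}\qquad\varphi_i\in\id{\hy}^{q_i}.
\]
Let $J\subset R$ be generated by the elements $f_j=G_j(\varphi)$.

As $k[U,Y]$ is flat over $k[\Phi]$, the relations between the $G_j(\Phi)$ are generated by the weighted homogeneous relations $\sum H_jG_j=0$. These lift to the relations $\sum H_j(\varphi)f_j=0$. Hence the $G_j(\Phi)$ generate $\ini_M(J)$, and the tangent cone of $R/J$ is $\IA^1\times C$. It follows that $(R,J,u)$ is admissible, $C_u(J)=C$, and $(f)$ is a $(u)$-standard basis. Since $f_j\in\id{\hy}^{\nu_j}$, the polyhedron is empty and $\hc=\id{\hy}$. By Lemma~\ref{extended}, it is not attained.

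For $e>1$, adjoin variables $u_2,\dots,u_e$ and extend $J$. If $\id{\hy}$ became extended, it would be extended modulo $\id{u_2,\dots,u_e}$, which is false.
\end{proof}

\begin{Ex}
Let $k=\mathbb F_2(\lambda,\mu)$. Hironaka's quadric $Y_1^2+\lambda Y_2^2+\mu Y_3^2+\lambda\mu Y_4^2$ \cite{H3} has trivial directrix. On the chart $Y_4=1$ it equals $(Y_1+Y_2Y_3)^2+(\lambda+Y_3^2)(\mu+Y_2^2)$, which exhibits a Hironaka point. So the hypotheses of \cite{CS} cannot simply be omitted. The resulting hypersurface for $e=1$ has dimension four. Thus the approach suggested for dimension at most five in \cite[Remark 7.1]{CS} cannot be completed either.
\end{Ex}

\section{Non-excellent Examples}\label{sec:ex}

We use a construction of Heinzer, Rotthaus and Wiegand \cite{HRW}, which goes back to examples of Nagata and of Rotthaus \cite{Ro1}. We include the short verification.

Let $k$ have characteristic zero, and let $\sigma_1,\dots,\sigma_n\in xk[[x]]$ be algebraically independent over $k(x)$. Put $s_j=y_j-\sigma_j$, and let $h\in\id s^2\subset k[s]$ be non-zero. Write $f=h(s)=\sum_ic_i(y)x^i$ and $f_m=\sum_{i>m}c_ix^{i-m}$. Set
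\[
R_0=k[x,y,f_0,f_1,\dots],\qquad R=(R_0)_{\id{x,y}},\qquad R^*=k[[x,y]] .
\]
Since $f_m=x(c_{m+1}+f_{m+1})$, we have $R_0/x^mR_0=k[x,y]/\id{x^m}$ and $R_0[1/x]=k[x^{\pm1},y,f]$. Consider
\begin{equation}\label{eq:factor}
k[x,y,f]\longrightarrow k[x,y,s]\longrightarrow R^*[1/x].
\end{equation}
The first map is flat. The second is regular, because $k[x,\sigma]\to k((x))$ and $k[[x]][y]\to R^*$ are regular.

So $R_0\to R^*$ is flat modulo $x$ and after inverting $x$, and $x$ is a non-zero-divisor in both rings. Hence the higher $\operatorname{Tor}^{R_0}(-,R^*)$ vanish on $x$-power torsion modules and on $R_0[1/x]$-modules, and therefore on all modules. Thus $R\to R^*$ is faithfully flat. It follows that $R$ is Noetherian, and it is a regular local ring with $\hR=R^*$.

Let $A$ be an $R$-algebra of finite type. The fibres of $A\to A\otimes_R\hR$ over $V(x)$ are regular, since $R/xR=k[y]_{\id y}$ is excellent. By \eqref{eq:factor}, after inverting $x$ the map factors as
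\begin{equation}\label{eq:factor2}
A\longrightarrow A[s]/\id{h(s)-f}\longrightarrow A\otimes_R\hR,
\end{equation}
with the second map regular. In particular, the formal fibre of $R$ through $\id s\hR$ is singular there. So neither $R$ nor $R^h$ is a G-ring.

\begin{Ex}[Proof of Theorem~\ref{A}(3)]
Take $n=2$ and $h=s_1^2+s_2^3$. We show that $R$ satisfies $\DD$. Then so does $R^h$, by Lemma~\ref{Dprop}.

The first map in \eqref{eq:factor2} is smooth off $V(s_1,s_2)$. By \eqref{eq:dir}, it therefore suffices to prove the following: for every Noetherian local ring $(O,\fm)$ and every $f\in\fm$, the ring $O[s]/\id{h-f}$ has non-trivial directrix at $\id{\fm,s}$.

The ring $O[s]$ is free over $O[h]$ with basis $s_1^\epsilon s_2^j$, where $\epsilon\in\{0,1\}$ and $j\ge0$. For $0\ne b=\sum a_ih^i\in O[h]$, the initial form of $b$ is the sum of the terms $\ini(a_i)S_1^{2i}$ of least degree. So it lies in $(\gr O)[S_1^2]$. Consequently, no cancellation occurs between the initial forms of the summands in $\sum b_{\epsilon j}s_1^\epsilon s_2^j$. Such a sum lies in $\id{h-f}$ exactly when all $b_{\epsilon j}\in(h-f)O[h]$. Hence the initial ideal of $\id{h-f}$ is generated by elements of $(\gr O)[S_1]$, and the $S_2$-axis lies in the directrix.

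By Theorem~\ref{B}(1), all characteristic polyhedra are attained in this non-excellent ring $R$, and in every regular local algebra over it.
\end{Ex}

\begin{Ex}
Take $h=s_1^2+\dots+s_n^2$ with $n\ge2$. By \eqref{eq:factor2}, the formal fibres of $R$ are reduced, and they are regular in codimension at most $n-2$. In particular, $R$ is a Nagata ring. The triple $(R,\id f,(x))$ is admissible and satisfies $(*)$. Its polyhedron is empty, with $\hc=\id s\hR$. The formal fibre is singular at this prime, so $\hc$ is extended neither from $R$ nor from $R^h$, and the polyhedron is attained in neither ring. Thus $\DD$ cannot be replaced by the Nagata property, by normality of the formal fibres, or by their regularity in any fixed codimension.
\end{Ex}

\end{document}
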